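# Long paths and cycles in geometric intersection graphs: robust, deterministic, and without logarithmic loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve Long Path and Long Cycle on intersection graphs of similarly sized fat objects in $\mathbb R^d$ in time $2^{O(k^{1-1/d})}n^{O(1)}$. The algorithm is deterministic, uses polynomial space, and needs no geometric representation. This answers both open questions of Marin, Raymond and Watrigant, whose algorithm was randomized, took time $2^{O(k^{1-1/d}\log^2k)}n^{O(1)}$, and handled only paths. We also extend their $2^{O(n^{1-1/d})}$ bound for Hamiltonicity, now in polynomial space, to families in which only intersecting objects need have similar sizes. For graphs of polynomial growth of degree $\delta$, we lower the exponent $1-1/(1+\delta)$ of Marx and Pilipczuk to $1-1/\delta$.

## 1. Introduction

Given an $n$-vertex graph $G$ and an integer $k$, *Long Path* asks for a path with at least $k$ vertices, and *Long Cycle* asks for a cycle with at least $k$ vertices. The case $k=n$ is Hamiltonian Path or Hamiltonian Cycle.

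A family $(O_v)$ of subsets of $\mathbb R^d$ is *$\beta$-fat* if each $O_v$ contains a ball with some centre $c_v$ and radius $r_v>0$, and is contained in a ball of radius $\beta r_v$. The family is

- *similarly sized* if all $r_v=1$;
- *locally similarly sized* if $r_u\le\beta r_v$ whenever $O_u\cap O_v\ne\emptyset$.

The objects need not be convex or connected. As in [1], an algorithm is *robust* if its input is the intersection graph alone.

### Previous results

For similarly sized fat objects, de Berg et al. [2] solved Hamiltonian Cycle in time $2^{O(n^{1-1/d})}$, given the representation. Fomin, Golovach, Inamdar and Saurabh [3] achieved this time in polynomial space, using randomization and the representation. Marin, Raymond and Watrigant [1] gave the first robust algorithms:

- for Hamiltonian Path and Cycle, in time $2^{O(n^{1-1/d})}$, with dynamic programming tables of that size;
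- for Long Path, in randomized time $2^{O(k^{1-1/d}\log^2k)}n^{O(1)}$.

They asked whether the factor $\log^2k$ and the randomness can be removed, and whether Long Cycle has any robust subexponential parameterized algorithm.

For unit disk graphs, time $2^{O(\sqrt k)}n^{O(1)}$ was known for both problems [4], by a bidimensionality argument specific to the plane. For graphs whose balls of radius $r$ have $O(r^\delta)$ vertices, Marx and Pilipczuk [5] solved Long Path in randomized time $2^{O(k^{1-1/(1+\delta)}\log^2k)}n^{O(1)}$.

The recently reported refutations of the Exponential Time Hypothesis have led to $2^{o(n)}$ and $2^{o(k)}n^{O(1)}$ algorithms for these problems on general graphs [6, 7]. They save only polylogarithmic factors in the exponent, so they do not improve the bounds above. We do not use them.

### New results

Let $\alpha(G)$ be the independence number and put $\mu=\min\{k,\alpha(G)\}$. All algorithms below are **deterministic, robust and use polynomial space**. They return a solution when one exists.

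**Theorem 1.** Fix $d\ge2$ and $\beta\ge1$. On intersection graphs of similarly sized $\beta$-fat objects in $\mathbb R^d$, Long Path and Long Cycle can be solved in time $2^{O(\mu^{1-1/d})}n^{O(1)}$.

This answers both questions of [1]. Its case $k=n$ gives their Hamiltonicity theorem in polynomial space. That theorem also holds for a larger class.

**Theorem 2.** Fix $d\ge2$ and $\beta\ge1$. On intersection graphs of locally similarly sized $\beta$-fat objects in $\mathbb R^d$, a longest path and a longest cycle can be found in time $2^{O(\alpha(G)^{1-1/d})}n^{O(1)}$. In particular, Hamiltonian Path and Cycle take time $2^{O(n^{1-1/d})}$.

Here the ratio between the largest and the smallest object may be exponential in $n$. For suitable $\beta$ the class contains all complete binary trees (halve the size at each level), so it does not have polynomial growth.

**Theorem 3.** Fix reals $\delta>1$ and $C\ge1$. Suppose that for every integer $r\ge1$, every ball of radius $r$ in $G$ has independence number at most $Cr^\delta$. Then Long Path and Long Cycle can be solved in time $2^{O(\mu^{1-1/\delta}\log(2\mu))}n^{O(1)}$.

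The exponent $1-1/\delta$ matches the hardness reduction of [5] for integers $\delta\ge3$.

We do not obtain time $2^{o(n^{1-1/d})}$ for Hamiltonicity. When $k=n$ and $\alpha(G)=\Theta(n)$, our gains over [1] are the space bound and the larger class. By the reduction in [2], replacing $1-1/d$ with a smaller constant would solve sparse 3-SAT on $N$ variables in time $2^{O(N^{1-\varepsilon})}$.

### Method

Section 3 compresses the input to a weighted graph of bounded degree. It follows the strategy of [1], which builds on [4, 8, 9]. We give a full proof because we need cycles and a weaker hypothesis.

The main new tool is Lemma 8. In a bounded-degree geometric graph on $m$ vertices, it finds $\Omega(m^{1/d}/\log\tau)$ disjoint balanced separators in time $2^{O(m^{1-1/d}/\tau)}m^{O(1)}$, without the representation. We take $\tau\approx m/k$. One of the separators meets the solution in few vertices, and we enumerate these. Every logarithmic loss is then a power of $\log(m/k)$ rather than of $\log k$, and the costs over all scales form a convergent series. Large separators that meet the solution sparsely were used earlier in [10, 11].

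To enforce connectivity deterministically in polynomial space, we cancel unwanted cycles between a permanent and a determinant. The idea goes back to Goulden and Jackson [12]; see also [13].

## 2. Three classes of sparse graphs

We write $N_r(v)$ and $N_r(X)$ for the sets of vertices at distance at most $r$ from $v$ and from $X$. The square $F^2$ joins distinct vertices at distance at most two in $F$. A *separation* of $F$ is a partition $(A,S,B)$ of $V(F)$, with parts possibly empty, such that no edge joins $A$ to $B$. Logarithms are binary. Hidden constants depend only on the fixed parameters.

We use three properties of a graph $F$, each with a constant $K$.

- **(L)** There is a map $\phi:V(F)\to\mathbb Z^d$ that takes each value at most $K$ times and satisfies $\|\phi(u)-\phi(v)\|_\infty\le1$ for every edge $uv$.
- **(T)** The maximum degree is at most $K$, and every $m$-vertex subgraph has treewidth at most $Km^{1-1/d}$.
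- **(G)** $|N_r(v)|\le Kr^\delta$ for every vertex $v$ and integer $r\ge1$.

No algorithm is given $\phi$. Each property bounds the maximum degree and passes to subgraphs. Property (L) implies (G) with $\delta=d$ and a larger constant.

**Lemma 4.** Each of the three properties passes from $F$ to $F^2$, with a larger constant.

*Proof.* For (L), use $\lfloor\phi/2\rfloor$, rounding coordinatewise. For (G), a ball of radius $r$ in $F^2$ is a ball of radius $2r$ in $F$.

For (T), the graph $F^2[U]$ is a subgraph of the square of $F'=F[N_1(U)]$, and $F'$ has $O(|U|)$ vertices. Replace each bag of a tree decomposition of $F'$ by its closed neighbourhood in $F'$. This gives a tree decomposition of $(F')^2$, and bag sizes grow by a factor of at most $K+1$. ∎

**Lemma 5.** Let $G$ be as in Theorem 1, 2 or 3. Then $\alpha(G[N_2(v)])=O(1)$ for every $v$. Moreover, for fixed $\Delta$, every induced subgraph $F$ of maximum degree at most $\Delta$ satisfies (L), (T) or (G), respectively.

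*Proof.* Every $X\subseteq V(F)$ satisfies $|X|\le(\Delta+1)\alpha(G[X])$. This settles the case of Theorem 3.

In the two geometric cases, adjacent vertices satisfy
$$\|c_u-c_v\|_2\le2\beta(r_u+r_v)\le\eta\min\{r_u,r_v\},\qquad\text{where }\eta=4\beta^2.$$
Nonadjacent vertices have disjoint inner balls. The vertices of $N_2(v)$ have radii $\Theta(r_v)$ and centres within distance $O(r_v)$ of $c_v$. Comparing volumes gives $\alpha(G[N_2(v)])=O(1)$.

For Theorem 1, take $\phi(v)=\lfloor c_v/\eta\rfloor$. By volume, each fibre has bounded independence number, and hence bounded size in $F$. So (L) holds.

For Theorem 2 we use the argument of Smith and Wormald [14]. Let $m=|V(F)|$ be large. Take a smallest axis-parallel cube containing at least $m/(2\cdot3^d)$ centres. It has positive side length, because at most $\Delta+1$ centres coincide. Translate and scale so that it is $[-1,1]^d$. The cube $[-2,2]^d$ is covered by $3^d$ cubes of side $4/3$, so it contains at most $m/2$ centres.

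Choose $x\in[1,2]$ uniformly at random. Put
$$A=\{v:\|c_v\|_\infty<x-\eta r_v\},\qquad B=\{v:\|c_v\|_\infty>x\},$$
and let $S$ consist of the remaining vertices. Then $(A,S,B)$ is a separation with $|A|,|B|\le(1-1/(2\cdot3^d))m$.

Let $\rho_v=\min\{r_v,1\}$, and let all sums range over vertices with centre in $[-2,2]^d$. The balls of radius $\rho_v$ about these centres lie in $[-3,3]^d$ and cover each point at most $\Delta+1$ times. Hence $\sum\rho_v^d=O(1)$, and Hölder's inequality gives
$$\mathbb E|S|\le\eta\sum\rho_v=O(m^{1-1/d}).$$
This applies to every induced subgraph of $F$. Recursing on $A$ and $B$ and summing a geometric series gives (T). ∎

## 3. Compression to bounded degree

We first prove a variant of a lemma of [9], using the Chvátal–Erdős argument [15].

**Lemma 6.** Let $F$ be $2q(a+1)$-connected, with $\alpha(F)\le a$. Let $\{s_1,t_1\},\dots,\{s_j,t_j\}$ be pairwise disjoint vertex sets, where $1\le j\le q$ and $s_1\ne t_1$. We allow $s_i=t_i$ for $i>1$. In polynomial time one can find disjoint paths $P_1,\dots,P_j$ that cover $V(F)$, with $P_i$ joining $s_i$ to $t_i$.

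*Proof.* Choose each $P_i$ in turn as a shortest path avoiding the earlier paths and the later terminals. Such a path is induced, so it has at most $2a$ vertices. Thus fewer than $2aq$ vertices are forbidden at each step, and the path exists.

Suppose the paths cover a set $W\ne V(F)$. Let $Y$ be a component of $F-W$, with neighbourhood $T\subseteq W$. If $T=W$, replace an edge of $P_1$ by a detour through $Y$.

Otherwise $T$ is a vertex cut, so some $P_i$ contains at least $a+2$ vertices of $T$. At least $a+1$ of these have a successor on $P_i$. Two such successors $x^+,y^+$ are adjacent, say with $x$ before $y$. Follow $P_i$ to $x$, pass through $Y$ to $y$, follow $P_i$ backwards to $x^+$, step to $y^+$, and continue to $t_i$.

In both cases $W$ grows. Repeat until $W=V(F)$. ∎

The weight of a path or cycle is the sum of its vertex weights.

**Lemma 7.** Fix an integer $a\ge1$, and fix one of the two problems, paths or cycles. Suppose $\alpha(G[N_2(v)])\le a$ for all $v$. In polynomial time one can compute

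- an induced subgraph $F$ of $G$ whose maximum degree is bounded in terms of $a$, and
- a subgraph $H$ of $F^2$ with positive integer vertex weights of total $n$,

with the following property. For every $k\ge3$, the graph $G$ has a path (cycle) with at least $k$ vertices if and only if $H$ has a path (cycle) of weight at least $k$. A solution in $H$ can be converted to one in $G$ in polynomial time.

*Proof.* Set
$$D=(a+1)a^2,\qquad q=2\cdot4^aD+2,\qquad\lambda=2q(a+1),\qquad b=a\lambda+1.$$

**Cells and parts.** Choose a maximal independent set $I$. Partition $V(G)$ into *cells*, each consisting of a vertex of $I$, its *centre*, and some neighbours of that vertex. Each cell has independence number at most $a$.

The ball $N_3(v)$ is covered by the balls of radius two about a maximal independent set of $G[N_2(v)]$. So $N_3(v)$ has independence number at most $a^2$. Therefore each cell is equal or adjacent to at most $a^2$ cells.

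For each cell $Y$, start with $S=\emptyset$. While some component of $G[Y\setminus S]$ can be disconnected by deleting fewer than $\lambda$ vertices, add those vertices to $S$. Each step increases the number of components, which never exceeds $a$. Thus $|S|<a\lambda$ at the end.

The *parts* of $Y$ are the final components, together with $S$ if it is nonempty. Each part is adjacent to at most $D$ other parts. Call a part *large* if it has more than $a\lambda$ vertices. Large parts are $\lambda$-connected.

For cycles, let $G^0=G$. For paths, let $G^0$ be $G$ plus a universal vertex $z$, which forms a part of its own. An edge is *external* if it joins different parts, and *internal* otherwise. Obtain $G^+$ from $G^0$ by turning every large part into a clique.

**Step 1: few external edges.** Call a cycle *tidy* if every part is incident with at most $q$ of its external edges. Let $G'$ be a spanning subgraph of $G^+$ containing all internal edges of $G^0$. We claim that every cycle of $G'$ can be made tidy in polynomial time, within $G'$ and without changing its vertex set.

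Orient the cycle. Suppose it has $4^a$ edges $u_iv_i$ directed from one part to another. The $u_i$ are distinct, as are the $v_i$, and neither set contains an independent set of size $a+1$. Since the Ramsey number $R(a+1,a+1)$ is at most $4^a$, there are $i\ne j$ such that both $u_iu_j$ and $v_iv_j$ are edges. Substituting these for $u_iv_i$ and $u_jv_j$ gives a cycle on the same vertices with fewer external edges.

When no such exchange remains, the cycle has fewer than $2\cdot4^a$ edges between any two parts. It has at most two edges at $z$. Hence it is tidy.

**Step 2: every cycle $\Gamma$ of $G^+$ yields a cycle of $G^0$ containing $V(\Gamma)$.** First make $\Gamma$ tidy. If it lies within one large part, apply Lemma 6 to the ends of an edge of $G$ in that part. This gives a Hamiltonian cycle of the part.

Otherwise, consider each large part $Q$ that contains an edge of $\Gamma$. There are at most $q$ maximal subpaths of $\Gamma$ in $Q$, and one of them has distinct ends. By Lemma 6, replace them with disjoint paths of $G[Q]$ that have the same ends and cover $Q$. This removes all added edges.

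**Step 3: deleting external edges.** Start from $G^+$. While some $b$ edges between two parts $P,Q$ form a matching or a star, delete one of them. Let $G^-$ be the final graph. By Kőnig's theorem, it has at most $b^2$ edges between any two parts.

We show that one such deletion, of an edge $e=uv$ with $u\in P$ and $v\in Q$, preserves the maximum length of a cycle. Define the *petal* of each of the $b$ edges to be both its ends in the matching case, and its leaf in the star case. The petals are disjoint. A part containing petal vertices has at least $b$ vertices, so it is large and is now a clique.

Take a longest cycle $\Gamma$, tidy by Step 1, and suppose it uses $e$. At most $2q<b$ vertices of $P\cup Q$ are incident with external edges of $\Gamma$. So one of the $b$ edges, say $u'v'$ with $u'\in P$ and $v'\in Q$, has a petal avoiding all these vertices. This edge is not $e$.

If a vertex of this petal lies on $\Gamma$, both its neighbours on $\Gamma$ lie in its own clique, and we shortcut it. The result is still a cycle through $e$: the external edges of $\Gamma$ have at least three distinct ends, and none of these is removed. Now replace $e$ by the path $u,u',v',v$, omitting the repeated vertex in the star case. The new cycle contains $V(\Gamma)$ and avoids $e$.

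**Step 4: weights.** In each large part, mark three arbitrary vertices and all vertices incident with external edges of $G^-$. This marks at most $(D+1)b^2+3$ vertices per part. If the part has $j\ge1$ unmarked vertices, keep one of them, give it weight $j$, and delete the others. All other vertices get weight one. Call the result $H^0$. Put $H=H^0$ for cycles and $H=H^0-z$ for paths.

Every cycle of $G^-$ gives a cycle of $H^0$ whose weight is at least its length. If the cycle lies within a large part, use all remaining vertices of that part. Otherwise, in each large part where it visits unmarked vertices, shortcut all but one of them and replace the survivor by the weighted vertex. As before, all ends of external edges survive.

This proves the forward implication for cycles. A path of $G$ with at least $k$ vertices gives a cycle of $G^0$ with at least $k+1$ vertices. That gives a cycle of $H^0$ of weight at least $k+1$, and so a path of $H$ of weight at least $k$.

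Conversely, take a solution in $H$ and expand each weighted vertex within its clique. This gives a solution in $G^+$ that avoids $z$. For cycles, apply Step 2. For paths, close the path through $z$, apply Step 2, and delete $z$.

Finally, let $F=G[V(H)\cup I]$. It has boundedly many vertices in each cell, so it has bounded degree. Every edge of $H$ is an edge of $G$ or joins two neighbours of a centre. Thus $H\subseteq F^2$. ∎

## 4. Separators without a representation

**Lemma 8.** There are constants $c>0$ and $m_0$ such that the following holds. Let $J$ satisfy (L) and have $m>m_0$ vertices, and let $2\le\tau\le m$. In time $2^{O(m^{1-1/d}/\tau)}m^{O(1)}$ and polynomial space, one can deterministically compute a list of $p\le m$ separations $(A_i,S_i,B_i)$ of $J$, with the $S_i$ pairwise disjoint, such that
$$p\ge\frac{c\,m^{1/d}}{\log\tau},\qquad|S_i|\le\frac mp,\qquad|A_i|,|B_i|\le(1-c)m.$$
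If $J$ satisfies only (G), the same conclusion holds with $\delta$ in place of $d$ and with $\tau=m$, in polynomial time.

*Proof.* It suffices to find sets $A,B$ with
$$|A|,|B|=\Omega(m),\qquad\operatorname{dist}_J(A,B)=\Omega(m^{1/d}/\log\tau).\tag{1}$$
Indeed, this distance bound tends to infinity with $m$, since $\tau\le m$. Let $p\le m$ be the largest integer with $2p<\operatorname{dist}_J(A,B)$. For $1\le i\le2p$, partition the vertices according to whether their distance from $A$ is less than, equal to, or greater than $i$. These are separations with $A$ on one side and $B$ on the other, and their middle sets are disjoint. Keep the $p$ with the smallest middle sets.

If every component has at most $m/2$ vertices, group the components into two sets of size at least $m/4$. These satisfy (1). Otherwise it suffices to prove (1) in the largest component. So assume $J$ is connected. From here on we use only $\tau\ge2$ under (L), and $\tau\ge m$ under (G).

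Put $g=\lfloor\varepsilon m^{1/d}\rfloor$ for a small constant $\varepsilon>0$. For large $m$ we have $g\ge1$ and
$$|N_{3g}(v)|\le m/24\ \text{ for all }v,\qquad13g<(m/(4K))^{1/d}-1.\tag{2}$$
By connectivity, $|N_g(v)|\ge g$ for all $v$. Call $v$ *heavy* if $|N_{3g}(v)|>\tau g$, and *light* otherwise. All balls and distances below are taken in $J$.

**Case 1: the set $W$ of heavy vertices has size greater than $m/2$.** Choose a maximal set $T\subseteq W$ with pairwise distances greater than $6g$. The balls of radius $3g$ about $T$ are disjoint, so
$$|T|\le m/(\tau g)=O(m^{1-1/d}/\tau).$$
For every $T'\subseteq T$, form
$$A=N_{6g}(T'),\qquad B=V(J)\setminus N_{7g}(T').$$
These sets are at distance greater than $g$. Return the first pair in which both have size at least $m/(8d)$.

To see that such a pair exists, use the unknown map $\phi$. For each coordinate $i$, let $a_i$ be the least integer such that at least $|W|/(4d)$ vertices of $W$ have $\phi_i\le a_i$. Let $b_i$ be the greatest integer such that at least $|W|/(4d)$ have $\phi_i\ge b_i$.

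At least half of $W$ is mapped into the box $\prod_i[a_i,b_i]$. The box therefore has at least $m/(4K)$ lattice points, and by (2) some coordinate has $b_i-a_i>13g$. For this coordinate, put
$$A_0=\{v\in W:\phi_i(v)\le a_i\},\qquad B_0=\{v\in W:\phi_i(v)\ge b_i\}.$$
Both sets have size at least $m/(8d)$, and their distance in $J$ exceeds $13g$.

Take $T'=T\cap N_{6g}(A_0)$. Maximality of $T$ gives $A_0\subseteq A$. Also $N_{7g}(T')\subseteq N_{13g}(A_0)$, so $B_0\subseteq B$.

**Case 2: at least $m/2$ vertices are light.** We use ball growing, in the manner of Awerbuch [16]. Let $R$ initially be the set of light vertices. Repeat the following while $|R|\ge m/4$.

First find $v\in R$ with $|R\cap N_{2g}(v)|\ge g/4$. To see that it exists, take a maximal subset of $R$ with pairwise distances greater than $2g$. It has at most $m/g$ vertices, since their balls of radius $g$ are disjoint. Their balls of radius $2g$ cover $R$, so one of them contains at least $g/4$ vertices of $R$.

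Put $L=\lceil\log(4\tau)\rceil$ and $h=\lfloor g/L\rfloor$. For $0\le j\le L$, let $R_j=R\cap N_{2g+jh}(v)$. Since $v$ is light,
$$|R_L|\le\tau g\le2^L|R_0|.$$
Hence $|R_{j+1}|\le2|R_j|$ for some $j<L$. Declare $R_j$ a *cluster* and remove $R_{j+1}$ from $R$.

Distinct clusters are at distance at least $h+1>g/L$. When the process stops, more than $m/4$ vertices have been removed, so the clusters contain more than $m/8$ vertices. By (2), each cluster has at most $m/24$ vertices. Add clusters to $A$ until $|A|\ge m/24$, and let $B$ be the union of the other clusters. Then $|B|\ge m/24$, which proves (1).

Under (G), use $\delta$ in place of $d$. Since $\tau\ge m$, every vertex is light. Case 2 takes polynomial time and does not use $\phi$. ∎

For (T), one separator suffices. The following argument is standard; compare [17].

**Lemma 9.** Let $J$ satisfy (T) and have $m>m_0$ vertices, for a suitable constant $m_0$. A separation with $|S|=O(m^{1-1/d})$ and $|A|,|B|\le7m/8$ can be found deterministically in time $2^{O(m^{1-1/d})}$ and polynomial space.

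*Proof.* Treat components as in Lemma 8. It then suffices to handle connected $J$ and obtain $|A|,|B|\ge m/4$.

The treewidth bound guarantees a separation whose sides have size at most $2m/3$ and whose middle set has size at most $w=\lceil Km^{1-1/d}\rceil+1$. Partition $J$ into $O(w)$ connected pieces of size at most $m/(12w)$. To do so, root a spanning tree and repeatedly cut off a minimal rooted subtree with at least $\lfloor m/(12Kw)\rfloor$ vertices. Any remainder forms one last piece.

The pieces meeting the middle set contain at most $m/12$ vertices in total. Every other piece lies within one side. So each side contains a union of pieces of total size at least $m/4$.

Try all $3^{O(w)}$ pairs of disjoint unions of pieces in which both unions have size at least $m/4$. For each pair, use maximum flow to look for at most $w$ other vertices that separate the two unions. Some pair succeeds. ∎

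## 5. Finding paths in polynomial space

**Proposition 10.** Let $H$ have $\nu$ vertices, with positive integer weights $w(v)$ of total at most $n$. Let $s\ne t$ be vertices and let $\ell,k\ge1$. One can deterministically find an $s$–$t$ path with at most $\ell$ vertices and weight at least $k$, or report that none exists, in space $n^{O(1)}$ and time $2^{O(E)}n^{O(1)}$, where
$$E=\begin{cases}\ell^{1-1/d}+\log^2\nu&\text{if $H$ satisfies (L)},\\ \nu^{1-1/d}&\text{if $H$ satisfies (T)},\\ \ell^{1-1/\delta}\log\nu+\log^2\nu&\text{if $H$ satisfies (G)}.\end{cases}$$

*Proof.* Write $V=V(H)$ and fix a linear order on $V$. Let $\Delta=O(1)$ bound the degree of $H$. Put $J=H^2$, which has the same property as $H$ by Lemma 4.

For $U\subseteq V$ with $m=|U|>m_0$, define a list $\mathcal F(U)$ of $p(U)$ separations of $J[U]$:

- under (L), apply Lemma 8 with $\tau=\max\{2,m/\ell\}$;
- under (G), apply Lemma 8 with $\tau=m$;
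- under (T), apply Lemma 9, so that $p(U)=1$.

The procedures are deterministic, so recomputing $\mathcal F(U)$ always gives the same list. One computation takes time $2^{O(E)}n^{O(1)}$. Under (L), this holds because $m^{1-1/d}/\tau\le\ell^{1-1/d}$.

**Multiplicities.** For $X\subseteq U$, put $M_U(X)=1$ if $|U|\le m_0$. Otherwise put
$$M_U(X)=\sum_{\substack{(A,S,B)\in\mathcal F(U)\\|X\cap S|\le\ell/p(U)}}M_A(X\cap A)\,M_B(X\cap B).\tag{3}$$
If $|X|\le\ell$, the sum is nonempty, because the $p(U)$ middle sets are disjoint. By induction,
$$M_U(X)\ge1\qquad\text{whenever }|X|\le\ell.\tag{4}$$
Induction also gives $0\le M_U(X)\le\nu^{|U|^2}$, since $p(U)\le\nu$ and $|A|^2+|B|^2<|U|^2$.

**A signed sum.** Let $x,y$ be indeterminates. For $v,u,u'\in V$, define
$$f_v(u,u')=\begin{cases}1&\text{if }u=u'=v,\\ x^{w(v)}y&\text{if }uv\in E(H)\text{ and }u'=v,\\ -x^{w(v)}y&\text{if }u=v\text{ and }u'v\in E(H),\\ 0&\text{otherwise.}\end{cases}$$
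The sign of a bijection between subsets of $V$ is $(-1)^i$, where $i$ is its number of inversions. For maps $\pi,\sigma:U\to V$, call $v$ *active* if $(\pi(v),\sigma(v))\ne(v,v)$. Let $X(\pi,\sigma)$ be the set of active vertices. For $U,Y,Z\subseteq V$, define
$$\Phi(U,Y,Z)=\sum_{\pi,\sigma}\operatorname{sgn}(\sigma)\,M_U(X(\pi,\sigma))\prod_{v\in U}f_v(\pi(v),\sigma(v)),$$
where the sum is over bijections $\pi:U\to Y$ and $\sigma:U\to Z$. We claim that
$$\Phi(V-t,\,V-s,\,V-t)=\sum_{P}M_{V-t}(V(P)-t)\;x^{w(P)-w(t)}\,y^{|V(P)|-1},\tag{5}$$
where $P$ ranges over the $s$–$t$ paths of $H$.

Consider a nonzero term on the left. The arcs $v\to\pi(v)$ form an $s$–$t$ path $P$, together with directed cycles and fixed points. The map $\sigma$ is a permutation of $V-t$, and no vertex is moved by both maps. So the nonzero terms correspond bijectively to the following data:

- an $s$–$t$ path $P$;
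- a family of disjoint directed cycles in $H-V(P)$, where a 2-cycle along an edge is allowed;
- an assignment of each of these cycles to $\pi$ or to $\sigma$.

A cycle assigned to $\pi$ contributes the sign $+1$. A cycle of length $j$ assigned to $\sigma$ contributes $(-1)^{j-1}(-1)^j=-1$. The monomial and the active set, and hence the multiplicity, do not depend on the assignment. Therefore all terms with a nonempty family of cycles cancel. This proves (5).

By (4) and (5), the required path exists if and only if some monomial $x^iy^j$ with $i\ge k-w(t)$ and $j\le\ell-1$ has a positive coefficient in (5). It remains to compute $\Phi$.

**The recurrence.** If $|U|\le m_0$, evaluate the definition directly. Otherwise substitute (3) into the definition, and fix $(A,S,B)\in\mathcal F(U)$. Also fix the restrictions $\pi_S:S\to Y$ and $\sigma_S:S\to Z$. These must be injective, give nonzero factors $f_v$, and have at most $\ell/p(U)$ active vertices.

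No edge of $H^2$ joins $A$ to $B$. So the sets $N_1(A)$ and $N_1(B)$, taken in $H$, are disjoint. In a nonzero term, both maps send $A$ into $N_1(A)$ and $B$ into $N_1(B)$. The images of $A$ and $B$ under $\pi$ are therefore forced to be
$$Y_A=(Y\setminus\pi_S(S))\cap N_1(A),\qquad Y_B=(Y\setminus\pi_S(S))\setminus N_1(A).$$
Define $Z_A,Z_B$ in the same way from $Z$ and $\sigma_S$. Discard the choice unless $|Y_A|=|Z_A|=|A|$ and $|Y_B|=|Z_B|=|B|$.

Let $\sigma_0$ extend $\sigma_S$ by the increasing bijections $A\to Z_A$ and $B\to Z_B$. Any extension $\sigma$ with these images is obtained by composing $\sigma_0$ with a permutation of $A$ and a permutation of $B$. Hence
$$\operatorname{sgn}(\sigma)=\operatorname{sgn}(\sigma_0)\operatorname{sgn}(\sigma|_A)\operatorname{sgn}(\sigma|_B).$$
It follows that
$$\Phi(U,Y,Z)=\sum_{(A,S,B)}\ \sum_{\pi_S,\sigma_S}\operatorname{sgn}(\sigma_0)\Bigl(\prod_{v\in S}f_v(\pi_S(v),\sigma_S(v))\Bigr)\Phi(A,Y_A,Z_A)\,\Phi(B,Y_B,Z_B).\tag{6}$$

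**Space.** Evaluate (6) recursively, one term at a time. The depth is $O(\log\nu)$. All polynomials have degree at most $n$ in each variable. Their coefficients, including those of partial sums, have absolute value at most $(\nu!)^2\nu^{\nu^2}$. So the space is polynomial, and each arithmetic operation takes polynomial time.

**Time.** Consider a call with $|U|=m$ and $p=p(U)$. An active vertex has at most $2\Delta$ choices. For one separation we therefore enumerate at most
$$Q=\sum_{j\le\ell/p}\binom{|S|}{j}(2\Delta)^j$$
candidates for $(\pi_S,\sigma_S)$. The call makes at most $2p\max Q$ recursive calls, where the maximum is over its separations.

The number of leaves of a rooted tree is at most the largest product of out-degrees along a root-to-leaf path. So it suffices to bound the sum of $\log(2p\max Q)$ along such a path by $O(E)$. The sizes $m$ decrease geometrically along the path. The terms $\log(2p)$ contribute $O(\log^2\nu)=O(E)$.

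Under (T), we have $\log Q=O(m^{1-1/d})$, which sums to $O(\nu^{1-1/d})$.

Under (L) or (G), put $\theta=\min\{1,\ell/m\}$. Since $|S|\le m/p$, we have $Q\le\theta^{-\ell/p}(1+2\Delta\theta)^{m/p}$. Thus
$$\log Q=O\!\left(\frac{\min\{m,\ell\}}{p}\,\log\Bigl(2+\frac m\ell\Bigr)\right).\tag{7}$$

Under (L), Lemma 8 gives $p=\Omega\bigl(m^{1/d}/\log(2+m/\ell)\bigr)$. Each interval $(2^{j-1}\ell,2^j\ell]$ with $j\in\mathbb Z$ contains $O(1)$ of the sizes on the path. So the terms (7) sum to
$$O(\ell^{1-1/d})\left(\sum_{j\le0}2^{j(1-1/d)}+\sum_{j\ge1}j^2\,2^{-j/d}\right)=O(\ell^{1-1/d}).$$

Under (G), we have $p=\Omega(m^{1/\delta}/\log\nu)$. The same calculation gives $O(\ell^{1-1/\delta}\log\nu)$.

This proves the bounds for the decision problem. To find a path, go through the edges and delete each one whose deletion keeps the answer positive. All three properties survive edge deletion, and the remaining edges form the required path. ∎

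## 6. Proofs of the theorems

A cycle of weight at least $k$ may have far more than $k$ vertices. We handle this with a weighted form of an observation of Gabow and Nie [18].

**Lemma 11.** Let $H$ have positive integer vertex weights, and let $T$ be a maximal spanning forest. Suppose every fundamental cycle of $T$ has weight less than $k$. If $H$ has a cycle of weight at least $k$, then it has one with fewer than $2k$ vertices.

*Proof.* Among the cycles of weight at least $k$, choose $\Gamma$ with the fewest edges outside $T$. It has at least two such edges. Deleting them splits $\Gamma$ into at least two subpaths, possibly single vertices.

Let $P$ be a shortest path of $T$ joining two different subpaths. No edge or internal vertex of $P$ lies on $\Gamma$. Each of the two arcs of $\Gamma$ between the ends of $P$ contains an edge outside $T$. So each arc forms with $P$ a cycle that has fewer edges outside $T$ than $\Gamma$ does. Both cycles have weight less than $k$, and together they cover $V(\Gamma)$. ∎

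**Proof of Theorems 1–3.** We may assume $3\le k\le n$. By Lemma 5, we can apply Lemma 7 to $G$ and obtain $F$ and $H$. By Lemmas 4 and 5, the graph $H$ satisfies (L), (T) or (G), respectively. Since $F$ is an induced subgraph of bounded degree, $|V(H)|\le|V(F)|=O(\alpha(G))$. Put
$$\ell=\min\{2k,|V(H)|\}=O(\mu).$$

*Paths.* A minimal path of weight at least $k$ has at most $\ell$ vertices. First check single vertices. Then, for every $s$ and every $t\in N_\ell(s)\setminus\{s\}$, apply Proposition 10 to $H[N_\ell(s)]$.

*Cycles.* First check the fundamental cycles of a maximal spanning forest. If none has weight at least $k$, then by Lemma 11 it suffices to consider cycles with at most $\ell$ vertices. For every edge $st$, apply Proposition 10 to $H[N_\ell(s)]$ with the edge $st$ deleted. Close any path found with that edge.

In either case, Lemma 7 converts a solution in $H$ to a solution in $G$.

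There are polynomially many calls to Proposition 10, and they cost as follows.

- Under (L), each call has $\nu=O(\ell^d)$, so $E=O(\mu^{1-1/d})$. This proves Theorem 1.
- Under (T), each call has $\nu=O(\alpha(G))$, so $E=O(\alpha(G)^{1-1/d})$. Trying all $k$ proves Theorem 2.
- Under (G), each call has $\nu=O(\ell^\delta)$, so $E=O(\mu^{1-1/\delta}\log(2\mu))$. This proves Theorem 3. ∎

## 7. The logarithm in Theorem 3

Removing the remaining logarithm under a growth assumption alone would have consequences for non-geometric graphs.

Take any graph with $N$ vertices and maximum degree three. Replace each edge by a path of length
$$L=\bigl\lceil(N/\log^\delta N)^{1/(\delta-1)}\bigr\rceil.$$
A ball of radius $r\le L$ has $O(r)$ vertices. A ball of radius $r=jL$, for real $j\ge1$, has $O(L\min\{2^j,N\})$ vertices. This is $O(r^\delta)$, because $\min\{2^j,N\}=O(j^\delta N/\log^\delta N)$.

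The original graph is Hamiltonian exactly when the new graph has a cycle with at least $k=NL$ vertices. Here $k^{1-1/\delta}=\Theta(N/\log N)$. So a bound of $2^{O(k^{1-1/\delta})}n^{O(1)}$ in Theorem 3 would solve Hamiltonian Cycle on all subcubic graphs in time $2^{O(N/\log N)}$. Theorem 1 avoids this obstacle through Case 1 of Lemma 8, which uses the existence of coordinates without computing them.
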